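# Instability of phase retrieval in infinite dimensions: a proof without a construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cahill, Casazza and Daubechies proved that phase retrieval with a frame in an infinite-dimensional Hilbert space is never uniformly stable. The known direct proofs construct an unstable pair of vectors adapted to the frame. We show that no construction is needed: for any orthonormal sequence $e_0,e_1,\dots$, the pairs $e_0\pm e_k$ work for every frame. The proof is one inequality and one limit, and it applies unchanged to continuous frames.

## 1. The theorem and its proof

Let $\mathcal H$ be an infinite-dimensional real or complex Hilbert space. For a sequence $\Phi=(\varphi_n)_{n\ge1}$ in $\mathcal H$, put
$$
\mathcal A_\Phi(f)=\big(|\langle f,\varphi_n\rangle|\big)_{n\ge1},
\qquad
d(f,g)=\inf_{|\alpha|=1}\|f-\alpha g\|.
$$
The sequence is a *frame* if $A\|f\|^2\le\|\mathcal A_\Phi(f)\|_{\ell^2}^2\le B\|f\|^2$ for all $f$, with constants $0<A\le B<\infty$.

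The main theorem of Cahill, Casazza and Daubechies [6, Theorem 2.2] is the following.

> Let $\mathcal H$ be separable and let $\Phi$ be a frame with $\|\varphi_n\|\ge c>0$ for all $n$. For every $\delta>0$ there are $f,g\in\mathcal H$ with $d(f,g)\ge1$ and $\|\mathcal A_\Phi(f)-\mathcal A_\Phi(g)\|<\delta$.

It follows by taking $f=e_0+e_k$ and $g=e_0-e_k$, with $k$ large, in this stronger statement.

**Theorem 1.** *Let $e_0,e_1,e_2,\dots$ be any orthonormal sequence in $\mathcal H$. Then $d(e_0+e_k,\,e_0-e_k)=2$ for all $k\ge1$, and for every frame $\Phi$,*
$$
\lim_{k\to\infty}\|\mathcal A_\Phi(e_0+e_k)-\mathcal A_\Phi(e_0-e_k)\|=0 .
$$

**Proof.** The vectors $e_0\pm e_k$ are orthogonal and have norm $\sqrt2$, so the first claim is Pythagoras' theorem. The triangle inequality gives $\big||a+b|-|a-b|\big|\le2\min(|a|,|b|)$ for scalars $a,b$. Hence
$$
\|\mathcal A_\Phi(e_0+e_k)-\mathcal A_\Phi(e_0-e_k)\|^2
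\le 4\sum_n\min\big(|\langle e_0,\varphi_n\rangle|^2,\ |\langle e_k,\varphi_n\rangle|^2\big).
$$
The first entry of the minimum is summable in $n$, because $\Phi$ is a frame. For each $n$, the second entry tends to $0$ as $k\to\infty$, by Bessel's inequality. So the sum tends to $0$ by dominated convergence. ∎

This is the whole proof. It uses Bessel's inequality in the form $\sum_k|\langle e_k,\varphi_n\rangle|^2\le\|\varphi_n\|^2$. It uses dominated convergence only for series, where no measure theory is involved. Indeed, if $0\le x_{k,n}\le y_n$, $\sum_n y_n<\infty$, and $x_{k,n}\to0$ for each $n$, then $\limsup_k\sum_nx_{k,n}\le\inf_N\sum_{n>N}y_n=0$.

The rest of the paper compares this proof with earlier ones and gives some consequences. None of it is needed for Theorem 1.

## 2. Earlier proofs and what is new

### Earlier proofs

**The original proof** [6] rests on a localization lemma [6, Lemma 2.3]. One projects the frame onto $V=\operatorname{span}(\varphi_1,\dots,\varphi_N)$ and proves that $\sum_n\|P_V\varphi_n\|^2<\infty$. One then selects a frame vector $\varphi_k$ almost orthogonal to $V$, a second cutoff $m$, and a unit vector $\psi$ orthogonal to $\varphi_{N+1},\dots,\varphi_m$. The unstable pair is $\varphi_k/\|\varphi_k\|\pm\psi$. The hypothesis $\|\varphi_n\|\ge c$ controls the normalization.

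**Alaifari and Grohs** [1] extended the theorem to continuous Banach frames. They show that stability forces the strong complement property of [4], and that this property always fails in infinite dimensions. The survey [9, Section 2] follows the same route.

**Needell, Plan, Szczepanski and Yılmaz** [10, Theorem 1.4] recently recovered the failure of stability from a theorem on operator measurements. In the case of frames, their obstruction is that an infinite-dimensional Hilbert space does not embed in $\ell^1$.

**The gliding hump argument** is the simplest earlier proof that I know. It is outlined by Freeman and Taylor [8, Section 1]; see also Alharbi, Alshabhi, Freeman and Ghoreishi [2, Section 5]. In the most economical form I can give it, it runs as follows.

1. Fix a unit vector $u$. Choose a cutoff $N$, depending on $\Phi$ and $\delta$, beyond which the coefficients of $u$ have small $\ell^2$ norm.
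2. Use finite codimension to find a unit vector $v$ orthogonal to $u,\varphi_1,\dots,\varphi_N$.
3. Compare the measurements of $u+v$ and $u-v$, in one way for $n\le N$ and in another for $n>N$.
4. Compute $d(u+v,u-v)$.

### What is new

The proof in Section 1 drops steps 1 and 2, and replaces the two cases of step 3 by one estimate valid for all $n$. The vectors are written down before the frame is given. All that remains of the cutoff is the textbook rule for passing to the limit in a series.

| | Original proof | Gliding hump | Section 1 |
|---|---|---|---|
| Auxiliary objects adapted to $\Phi$ | a projection, a window of indices, two vectors | a cutoff, a subspace, a vector | none |
| Index ranges treated separately | three | two | one |
| Uses $\inf_n\lVert\varphi_n\rVert>0$ | yes | no | no |
| One sequence of pairs for all frames | no | no | yes |
| Applies unchanged to continuous frames | no | no | yes |

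The gliding hump argument is already short, so the saving over it is more in structure than in length. The last two rows are concrete consequences of that saving.

*The quantifiers are exchanged.* The earlier arguments show that for every frame there is a bad sequence of pairs. Theorem 1 gives one sequence of pairs that is bad for every frame. Only the index $k$ needed to get below $\delta$ depends on $\Phi$. This dependence is unavoidable: for an orthonormal basis containing $(e_0\pm e_k)/\sqrt2$, the measurements of the $k$-th pair are at distance $2$.

*Discreteness plays no role.* Step 2 has no direct analogue for continuous frames. For example, if the measurements are the point values of a band-limited function, no nonzero vector has measurements vanishing on a set of positive measure. A further ingredient is then needed, such as compactness of the restricted analysis operator, as in the proof of [2, Theorem 5.2]. Our proof needs no further ingredient, as Section 3 shows.

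### What is borrowed

Testing phase retrieval on a sum and a difference goes back to Balan, Casazza and Edidin [3] and, for stability, to Bandeira, Cahill, Mixon and Nelson [4]. The scalar inequality and the distance computation appear in [6]. The formulation through the minimum of two moduli appears in [2] and is developed by Freeman, Oikhberg, Pineau and Taylor [7]. Pairs of the form $e_1\pm\varepsilon e_m$ are used in [8, Section 2] for one particular frame built from the basis $(e_m)$. Using dominated convergence to decouple a fixed function from a pointwise null sequence is a classical device, familiar from the Brezis–Lieb lemma [5].

The contribution here is the observation that this device, applied to an arbitrary orthonormal sequence, replaces the entire construction. I have not found this proof, or the frame-independent statement of Theorem 1, in the literature.

## 3. The same proof in general

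Let $(\Omega,\mu)$ be any measure space. Let $\Phi=(\varphi_t)_{t\in\Omega}$ be a family in $\mathcal H$ such that $t\mapsto\langle f,\varphi_t\rangle$ is measurable for each $f\in\mathcal H$. Write $\mathcal A_\Phi(f)(t)=|\langle f,\varphi_t\rangle|$. We assume no frame bounds, no topology on $\Omega$, and no separability.

**Theorem 2.** *Let $1\le p<\infty$, and let $u\in\mathcal H$ satisfy $\mathcal A_\Phi(u)\in L^p(\mu)$. Let $0<s\le\|u\|$, and let $(e_k)_{k\ge1}$ be any orthonormal sequence orthogonal to $u$. Then*
$$
d(u+se_k,\,u-se_k)=2s
\qquad\text{and}\qquad
\|\mathcal A_\Phi(u+se_k)-\mathcal A_\Phi(u-se_k)\|_{L^p}\to0 .
$$

**Proof.** For $|\alpha|=1$,
$$
\|(u+se_k)-\alpha(u-se_k)\|^2=|1-\alpha|^2\|u\|^2+|1+\alpha|^2s^2\ge4s^2,
$$
with equality at $\alpha=1$. This gives the first claim. As before,
$$
\|\mathcal A_\Phi(u+se_k)-\mathcal A_\Phi(u-se_k)\|_{L^p}^p
\le2^p\int_\Omega\min\big(|\langle u,\varphi_t\rangle|^p,\ s^p|\langle e_k,\varphi_t\rangle|^p\big)\,d\mu(t).
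$$
The first entry of the minimum is integrable, and the second tends to $0$ for every $t$ by Bessel's inequality. Dominated convergence gives the second claim. ∎

With $p=2$ and $s=\|u\|=1$, this proves instability for every continuous frame of $\mathcal H$, which is the Hilbert space case of the theorem of Alaifari and Grohs.

**Remark.** In [6, Remark 2.6] the authors raise the possibility of restoring a lower Lipschitz bound by giving up the upper frame bound. Theorem 2 with counting measure rules this out as soon as a single nonzero vector has square-summable measurements.

That hypothesis cannot be omitted. Let $(\varphi_n)$ be dense in the unit sphere of a separable $\mathcal H$, and suppose $d(f,g)>0$. The continuous function $\varphi\mapsto\big||\langle f,\varphi\rangle|-|\langle g,\varphi\rangle|\big|$ is not identically zero on the sphere, since otherwise $f^\perp=g^\perp$ and $\|f\|=\|g\|$, which gives $d(f,g)=0$. It therefore exceeds a fixed positive number at infinitely many $\varphi_n$. Thus $\|\mathcal A_\Phi(f)-\mathcal A_\Phi(g)\|_{\ell^2}=\infty$.

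Finally, it is proved in [2, Theorem 5.2], by an inductive gliding hump construction, that phase retrieval with a continuous frame is locally unstable at a dense set of vectors. Theorem 2 and Baire's theorem give a short proof of this too.

**Corollary 3.** *Suppose that $\|\mathcal A_\Phi(f)\|_{L^2}^2\le B\|f\|^2$ for all $f$. For every $x$ in a dense $G_\delta$ subset of $\mathcal H$, there are $y_j\to x$ with $d(x,y_j)>0$ and*
$$
\frac{\|\mathcal A_\Phi(x)-\mathcal A_\Phi(y_j)\|_{L^2}}{d(x,y_j)}\to0 .
$$

**Proof.** Let $U_j$ be the set of $x$ for which some $y$ satisfies
$$
\|x-y\|<1/j\qquad\text{and}\qquad\|\mathcal A_\Phi(x)-\mathcal A_\Phi(y)\|_{L^2}<d(x,y)/j .
$$
The maps $\mathcal A_\Phi$ and $d(\cdot,y)$ are Lipschitz, so $U_j$ is open.

Let $u\ne0$ and $0<s<\min\big(\|u\|,\frac1{2j}\big)$, and take an orthonormal sequence $(e_k)$ orthogonal to $u$. By Theorem 2, $u+se_k\in U_j$ for large $k$, with $y=u-se_k$. Since $s$ can be arbitrarily small, $U_j$ is dense. By Baire's theorem, $\bigcap_jU_j$ is a dense $G_\delta$ set, and each of its points has the stated property. ∎
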